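\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{}[theorem]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{note}{Note}

\title{The Weak Linkage Conjecture for Eulerian Instances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thomassen conjectured in 1980 that, for odd $k$, any $k$ pairs of vertices of a $k$-edge-connected graph can be joined by edge-disjoint paths. We prove this under the evenness condition of multiflow theory, namely that the graph together with the demand edges has all degrees even. In that setting we show that even $k+1$ pairs can be joined, which is best possible. As a corollary, the conjecture holds whenever the evenness condition fails at no more than two vertices. The unrestricted conjecture remains open.
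\end{abstract}

\section{Introduction}
\label{intro}

All graphs here are finite, and loops and parallel edges are permitted. Suppose that some pairs of vertices are specified in a graph $G$. How much edge-connectivity guarantees that the pairs can be joined by edge-disjoint paths? It is convenient to record the pairs as the edges of a second graph. An \emph{instance} is a pair $(G,H)$ of graphs on a common vertex set. The edges of $H$ are called \emph{demands}, and their ends are called \emph{terminals}. A \emph{linkage} consists of pairwise edge-disjoint paths of $G$, one joining the ends of each demand, where a loop is served by a trivial path. Thus a linkage is essentially an immersion of $H$ in $G$ with prescribed terminals. The graph $G$ is \emph{weakly $k$-linked} if every instance $(G,H)$ with $k$ demands has a linkage.

A weakly $k$-linked graph must be $k$-edge-connected. For even $k$ this does not suffice, as is shown by a cycle of length $2k$ with every edge repeated $k/2$ times and with antipodal demands. The following conjecture says that nothing worse happens.

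\begin{conjecture}[Thomassen \cite{Thomassen}]
\label{conj}
If $k$ is odd, then every $k$-edge-connected graph is weakly $k$-linked. If $k$ is even, then every $(k+1)$-edge-connected graph is weakly $k$-linked.
\end{conjecture}

The case $k=3$ is due to Okamura \cite{Okamura84}, and the case $k=4$ to Hirata, Kubota and Saito \cite{HKS} and to Mader \cite{Mader85}. Okamura \cite{Okamura87} also settled the instances with at most six terminals. For general $k$, a sequence of linear bounds, see for instance \cite{HKS,Okamura90}, culminated in the following theorem. To our knowledge it is still the best published result.

\begin{theorem}[Huck \cite{Huck}]
\label{huck}
If $k$ is odd, then every $(k+1)$-edge-connected graph is weakly $k$-linked.
\end{theorem}

Call a vertex of an instance \emph{odd} if it has odd degree in $G+H$, and call the instance \emph{Eulerian} if it has no odd vertex. This is the customary parity hypothesis for edge-disjoint paths. It appears in the theorems of Rothschild and Whinston \cite{RW} and of Okamura and Seymour \cite{OS}, and deciding whether a linkage exists remains NP-complete under it \cite{MP}.

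In an Eulerian instance the last demand comes for free: after all other demands are routed, its two ends, if distinct, are the only vertices of odd degree in what remains of $G$. So, if $k\ge 3$ is odd and $G$ is $k$-edge-connected, Theorem~\ref{huck} handles the Eulerian instances with $k-1$ demands. Conjecture~\ref{conj} predicts $k$. Our main theorem gives $k+1$, and it requires connectivity only between the terminals.

\begin{theorem}
\label{mainintro}
Let $k$ be odd, and let $(G,H)$ be an Eulerian instance with at most $k+1$ demands. If every two terminals are joined by $k$ edge-disjoint paths in $G$, then $(G,H)$ has a linkage.
\end{theorem}

Neither number can be improved. On two vertices, $k$ parallel edges with $k+2$ parallel demands form an Eulerian instance without a linkage, and so do $k-1$ parallel edges with $k+1$ parallel demands. The additional demand in Theorem~\ref{mainintro} can be spent on repairing parity, which gives the following.

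\begin{cor}
\label{corintro}
Let $(G,H)$ be an instance with $k$ demands. Then $(G,H)$ has a linkage if either
\begin{enumerate}
\item $k$ is odd, $G$ is $k$-edge-connected, and there are at most two odd vertices, or
\item $k$ is even, $G$ is $(k+1)$-edge-connected, and there are at most four odd vertices.
\end{enumerate}
\end{cor}

We emphasize that this falls short of the full Conjecture~\ref{conj}: we do not prove it for instances with more odd vertices.

Our starting point is the method by which DeVos and Malekian \cite{DM} prove splitter theorems for immersions. They shrink a graph by splits that keep both its connectivity and the immersion, they treat a side of a small edge-cut as a single vertex, and they control the edge-cuts of size $k$ and $k+1$ by submodularity and parity. In their theorem on $k$-edge-connected graphs, the side in question contains no terminal. For us, once the splitting is finished, every vertex is a terminal, and a side of a $k$-edge-cut need not behave like a vertex. We show that two such sides can nevertheless be contracted \emph{simultaneously}, provided that all their demands run between them. When no reduction is left, we find two vertices such that each demand can be routed through one of them.

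Several ingredients are classical. The routing uses the two-commodity theorem \cite{RW}, with the sum-and-difference proof of Sakarovitch \cite{Sakarovitch}. The demands are divided between the two vertices by Tutte's factor theorem \cite{Tutte}. The count that locates the two vertices is a packing of moats, in the sense of \cite{JP}.

Section~\ref{eulerian} collects the tools and proves Theorem~\ref{mainintro}. In Section~\ref{few} we deduce Corollary~\ref{corintro} and a consequence for path-pairable graphs.

\section{Eulerian instances, $k$ odd}
\label{eulerian}

Let $(G,H)$ be an instance with vertex set $V$. Loops of $G$ affect neither parity nor linkages, so we delete them whenever they appear. For $X\subseteq V$, let $d(X)$ and $d_H(X)$ be the numbers of edges of $G$ and of $H$ with exactly one end in $X$, and put $d^*(X)=d(X)+d_H(X)$. For disjoint sets $X$ and $Y$, let $e(X,Y)$ be the number of edges of $G$ between them. A subscript indicates that these quantities are taken in another graph, and we omit the braces around singletons. A demand is \emph{inside} $X$ if both its ends are in $X$.

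\begin{notation}
We identify a multiset of vertices with its vector of multiplicities. In particular, a vertex $w$ also stands for a unit vector. For a vector $\sigma$ we write $\sigma(X)=\sum_{v\in X}\sigma(v)$. We let $t$ be the degree vector of $H$, where a loop counts twice.
\end{notation}

In an Eulerian instance we have $d(X)\equiv t(X)\equiv d_H(X)\pmod 2$ for every $X$, so $d^*(X)$ is even. We need two counting facts about edge-cuts, the first of which is standard.

\begin{observation}
\label{submod}
For any two sets of vertices $X,Y$ in a graph,
\begin{align*}
d(X)+d(Y)&=d(X\cap Y)+d(X\cup Y)+2e(X\setminus Y,Y\setminus X),\\
d(X)+d(Y)&\ge d(X\setminus Y)+d(Y\setminus X).
\end{align*}
\end{observation}

\begin{observation}
\label{cover}
Let $Y_1,\dots,Y_m$ cover the vertex set of a graph. Let $P_j$ be the set of vertices lying in $Y_j$ and in no other set of the cover, and let $B_r$ be the set of vertices lying in at least $r$ of the sets. Then
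\[
\sum_{j=1}^m d(Y_j)\ \ge\ \sum_{j=1}^m d(P_j)+\sum_{r=3}^m d(B_r).
\]
\end{observation}

\begin{proof}
Let $n(v)$ be the number of sets containing $v$, and consider an edge $uv$ with $n(u)\le n(v)$. If $n(v)=1$, then it contributes the same amount, $0$ or $2$, to both sides. If $n(v)\ge2$, then it contributes exactly $n(v)-n(u)$ to the right side, and at least this much to the left side.
\end{proof}

The \emph{excess} of an oriented graph is the vector of out-degrees minus in-degrees. An integer vector is \emph{feasible} in a graph $K$ if it is the excess of an oriented subgraph of $K$. Recall that an oriented graph with excess $\sigma-\tau$, where $\sigma$ and $\tau$ are multisets, contains edge-disjoint paths joining the members of $\sigma$ bijectively to the members of $\tau$. Here, as elsewhere, paths may be trivial. We use Menger's theorem in the following form.

\begin{theorem}[Menger]
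\label{menger}
An integer vector $\beta$ is feasible in $K$ if and only if $|\beta(X)|\le d_K(X)$ for every $X\subseteq V(K)$.
\end{theorem}

In particular, if $\sigma$ is a multiset of $k$ vertices, then there are edge-disjoint paths from its members to a vertex $w$ if and only if $d_K(Y)+\sigma(Y)\ge k$ for every set $Y$ containing $w$. We call such a system of paths a \emph{fan} from $\sigma$ to $w$.

The next lemma is a form of the theorem of Rothschild and Whinston.

\begin{lemma}
\label{twoflows}
Let $p,q$ be integer vectors such that $p+q$ and $p-q$ are feasible in a graph $K$, and $p(v)+q(v)\equiv\deg_K(v)\pmod 2$ for every vertex $v$. Then $K$ has edge-disjoint oriented subgraphs with excesses $p$ and $q$.
\end{lemma}

\begin{proof}
Take an oriented subgraph with excess $p+q$. The remaining edges form a graph with all degrees even, so we may orient them without changing the excess. In the same way, $K$ has an orientation with excess $p-q$. Let $a$ and $b$ be the excesses, in the first orientation, of the edges on which the two orientations agree and disagree, respectively. Then $a+b=p+q$ and $a-b=p-q$, so $a=p$ and $b=q$.
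\end{proof}

Finally, we quote the splitting theorem and the factor theorem.

\begin{theorem}[Mader \cite{Mader78}, see also Frank \cite{Frank}]
\label{mader}
Let $v$ be a vertex of degree at least $4$ in a loopless graph, and suppose that $v$ is not incident with a cut-edge. Then there are two edges $xv,vy$ whose replacement by an edge $xy$ preserves, for every two vertices other than $v$, the maximum number of edge-disjoint paths between them.
\end{theorem}

\begin{theorem}[Tutte \cite{Tutte}]
\label{tutte}
Let $F$ be a graph, and let $f$ be a nonnegative integer vector on $V(F)$ with even sum. For disjoint $S,T\subseteq V(F)$, let
\[
\gamma(S,T)=f(S)-f(T)+\sum_{v\in T}\deg_{F-S}(v)-o(S,T),
\]
where $o(S,T)$ counts the components $Q$ of $F-(S\cup T)$ for which $f(Q)+e_F(Q,T)$ is odd. Then $\gamma(S,T)$ is always even, and $F$ has a spanning subgraph with degree vector $f$ if and only if $\gamma(S,T)\ge 0$ for all $S,T$.
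\end{theorem}

We will prove Theorem~\ref{mainintro} in the following normalized form.

\begin{definition}
A \emph{$k$-instance} is an Eulerian instance with exactly $k+1$ demands in which every two terminals are joined by $k$ edge-disjoint paths of $G$.
\end{definition}

\begin{theorem}
\label{main}
If $k\ge3$ is odd, then every $k$-instance has a linkage.
\end{theorem}

Subsection~\ref{sub-safe} gives two operations that make a $k$-instance smaller. In Subsection~\ref{sub-good} we attempt to route all demands through two vertices, and we determine the only way in which the attempt can fail. In Subsection~\ref{sub-proof} we show that it cannot fail for every choice of the first vertex.

\begin{note}
In Subsections~\ref{sub-safe} and~\ref{sub-good}, $k$ is an odd integer with $k\ge 3$.
\end{note}

\subsection{Safe operations}
\label{sub-safe}

\begin{definition}
An operation on a $k$-instance is \emph{safe} if it produces another $k$-instance, and the existence of a linkage in the new instance implies the existence of one in the old.
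\end{definition}

The replacement in Theorem~\ref{mader} is called a \emph{split} at $v$. A \emph{complete split} of $v$ consists of splitting at $v$ until it is isolated, and then deleting it.

\begin{lemma}
\label{safesplit}
Every non-terminal vertex $v$ of a $k$-instance has a safe complete split.
\end{lemma}

\begin{proof}
An edge-cut of $G$ separating two terminals has size at least $k\ge3$, and every other edge-cut has even size. So $G$ has no cut-edge, and $d(v)$ is even. If $d(v)\ge4$, we split at $v$ using Theorem~\ref{mader}. If $d(v)=2$, we perform the only possible split, which also preserves the connectivity between the other vertices. A split preserves the parity of all degrees, so the result is a $k$-instance, and we may repeat until $v$ is isolated. Undoing the splits turns a linkage into edge-disjoint trails with the same ends, and these contain the required paths.
\end{proof}

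For the second operation, we first show that a side of a $k$-edge-cut has a vertex at which any $k$ given vertices can meet.

\begin{lemma}
\label{median}
Let $G$ be $k$-edge-connected, let $d(X)=k$, and let $\sigma$ be a multiset of $k$ vertices of $X$. Then there is a vertex $w\in X$ such that $G[X]$ contains a fan from $\sigma$ to $w$.
\end{lemma}

\begin{proof}
Let $K=G[X]$. If there is no such vertex, then $X$ is covered by sets $Y\subseteq X$ with $d_K(Y)+\sigma(Y)<k$. Take a minimal cover $Y_1,\dots,Y_m$ by such sets. The sets $P_j$ of Observation~\ref{cover} are nonempty and disjoint, so
\[
\sum_j d_K(Y_j)\ \ge\ \sum_j d_K(P_j)\ \ge\ \sum_j d(P_j)-d(X)\ \ge\ (m-1)k.
\]
Since $\sum_j\sigma(Y_j)\ge k$, we get $\sum_j\bigl(d_K(Y_j)+\sigma(Y_j)\bigr)\ge mk$, a contradiction.
\end{proof}

\begin{definition}
Disjoint sets $X,X'\subseteq V$ are \emph{opposite} if $d(X)=d(X')=k$, and every demand with an end in $X\cup X'$ has one end in $X$ and the other in $X'$.
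\end{definition}

In a $k$-instance, the number of demands between opposite sets $X,X'$ is $t(X)$, which has the parity of $d(X)$. So this number is odd, and hence at most $k$.

\begin{lemma}
\label{safecontract}
Let $(G,H)$ be a $k$-instance where $G$ is $k$-edge-connected, and let $X,X'$ be opposite. Then it is safe to identify $X$ to a single vertex $x$ and, at the same time, $X'$ to a single vertex $x'$.
\end{lemma}

\begin{proof}
The result is clearly a $k$-instance. Suppose that it has a linkage. Call the demands between $X$ and $X'$ \emph{long}, and let $b$ be their number. Call the $b$ paths that serve them in this linkage \emph{lanes}. Each lane uses exactly one edge leaving $X$ and exactly one edge leaving $X'$.

Let $K=G[X]$. We define three multisets of vertices of $K$:
\begin{itemize}
\item $T$ consists of the ends in $X$ of the $b$ long demands,
\item $L$ consists of the ends in $X$ of the $b$ lanes,
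\item $A$ consists of the ends in $X$ of the other $k-b$ edges of $G$ leaving $X$.
\end{itemize}
As the instance is Eulerian, $\deg_K\equiv A+T+L\pmod 2$.

By Lemma~\ref{median}, there is a fan in $K$ from $A+T$ to some vertex $w$. Since $k$ is odd, deleting the edges of this fan leaves a graph whose degree vector is congruent to $L+w$ modulo $2$. In that graph, the $b+1$ members of $L+w$ can therefore be paired up by edge-disjoint paths. This defines a matching on the set of lanes which covers all lanes but one, and the remaining lane is joined to $w$.

There is also a fan in $K$ from $A+L$ to $w$, because $d_K(Y)+(A+L)(Y)=d(Y)\ge k$ whenever $w\in Y\subseteq X$. In the complement of this second fan we pair up the members of $T+w$ by edge-disjoint paths. This defines a matching on the long demands which covers all of them but one.

Do the same in $G[X']$, obtaining $T',L',A',w'$ and two further matchings. The union of two matchings is bipartite. So we may colour the lanes red and blue in such a way that two lanes matched in $X$ or in $X'$ have different colours. The colour classes then have sizes $(b+1)/2$ and $(b-1)/2$, and we let red be the larger one. It follows that the unmatched lane is red, both in $X$ and in $X'$. Colour the long demands in the same manner. We mark the red and blue parts of a multiset by the superscripts $+$ and $-$.

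In $K$, put
\[
p=A+T^++L^+-(k+1)w,\qquad q=T^--L^-.
\]
Then
\begin{align*}
p+q&=(A+T-kw)+(L^+-L^--w),\\
p-q&=(A+L-kw)+(T^+-T^--w).
\end{align*}
To see that $p+q$ is feasible, orient the first fan towards $w$, and orient each path in its complement away from its red end. The second fan and the paths in its complement show likewise that $p-q$ is feasible. Also $p+q\equiv\deg_K\pmod2$. By Lemma~\ref{twoflows}, $K$ contains edge-disjoint paths which join every member of $A+T^++L^+$ to $w$, and which join $T^-$ bijectively to $L^-$.

In $G[X']$ we exchange the roles of the colours, and put
\[
p'=A'+T'^-+L'^--(k-1)w',\qquad q'=T'^+-L'^+.
\]
Now $p'+q'=(A'+T'-kw')-(L'^+-L'^--w')$ and $p'-q'=(A'+L'-kw')-(T'^+-T'^--w')$. These vectors are feasible as before, with the pairing paths oriented towards their red ends. So $G[X']$ contains edge-disjoint paths which join every member of $A'+T'^-+L'^-$ to $w'$, and which join $T'^+$ bijectively to $L'^+$.

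We can now route all demands. A blue long demand goes from its end in $X$ to the blue lane assigned to it, along that lane into $X'$, then to $w'$, and from there to its other end. A red long demand goes from its end in $X'$ to the red lane assigned to it, along that lane into $X$, then to $w$, and from there to its other end. Every other demand keeps its path. If this path passes through $x$, then its two edges at $x$ correspond to two members of $A$, which we connect through $w$. The same is done at $x'$. The resulting trails are edge-disjoint, so $(G,H)$ has a linkage.
\end{proof}

\begin{definition}
A $k$-instance is \emph{reduced} if it has at least two vertices, every vertex is a terminal, and any two opposite sets are singletons.
\end{definition}

In a reduced instance $G$ is $k$-edge-connected. Since $d^*$ is even, we also have $d^*(X)\ge k+1$ for every nonempty proper subset $X$ of $V$.

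\subsection{Good pairs}
\label{sub-good}

If every demand is to be routed through $w$ or $w'$, then every terminal must be able to reach one of these vertices. This is the first requirement below.

\begin{definition}
A pair $(w,w')$ of distinct vertices is \emph{good} if
\begin{itemize}
\item $t(X)\le d(X)$ for every $X\subseteq V\setminus\{w,w'\}$, and
\item the sets $\{w\}$ and $\{w'\}$ are not opposite.
\end{itemize}
\end{definition}

\begin{lemma}
\label{partner}
For every vertex $w$ of a reduced $k$-instance, there is a good pair $(w,w')$.
\end{lemma}

\begin{proof}
Call a set $Y$ \emph{deficient} if $w\in Y$ and $d(Y)<t(V\setminus Y)$. As $t(V)=2k+2$ and $d(Y)+t(Y)$ is even, a deficient set satisfies
\[
d(Y)+t(Y)\le 2k.
\]
There is at most one vertex $z$ such that $\{w\}$ and $\{z\}$ are opposite. If it exists, put $Z=\{w,z\}$, and note that $d(Z)+t(Z)\le 2k+2t(w)$.

Suppose the lemma fails for $w$. Then the deficient sets, together with $Z$ if it exists, cover $V$. Take a minimal subcover $Y_1,\dots,Y_m$. The set $V$ is not deficient, and $Z\neq V$ because at most $k$ demands meet $Z$. So $m\ge2$. In the notation of Observation~\ref{cover}, each $P_j$ is nonempty and avoids $w$, while each of $B_3,\dots,B_m$ contains $w$ and avoids $P_1$. Hence $\sum_j d(Y_j)\ge(2m-2)k$. Since $w$ lies in all $m$ sets, $\sum_j t(Y_j)\ge 2k+2+(m-1)t(w)$. Thus
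\[
\sum_{j=1}^m\bigl(d(Y_j)+t(Y_j)\bigr)\ \ge\ 2mk+2+(m-1)t(w).
\]
Comparing with the upper bounds, we see that $Z$ belongs to the subcover and that $2+(m-1)t(w)\le 2t(w)$. So $m=2$, and the other member of the subcover is $V\setminus\{z\}$. But this set is not deficient, since $t(z)\le k=d(z)$.
\end{proof}

\begin{definition}
A set $Y\subseteq V$ is \emph{tight} if $d^*(Y)=k+1$. It is \emph{critical} if it is tight and some demand is inside it. A \emph{barrier} for a pair $(w,w')$ is a partition $(X,X',C,D)$ of $V$, with $w\in X$ and $w'\in X'$, such that
\begin{itemize}
\item $e(X,X')=0$, and no demand is inside $X$ or inside $X'$,
\item $C$ and $D$ are critical, and no demand joins $C$ to $D$.
\end{itemize}
\end{definition}

\begin{lemma}
\label{barrier}
If a reduced $k$-instance has no linkage, then every good pair $(w,w')$ has a barrier.
\end{lemma}

\begin{proof}
Form a graph $F$ by subdividing each edge of $G$ once, adding the edges of $H$, and adding $N$ \emph{auxiliary} edges between $w$ and $w'$. Here $N$ is even and $N>2k+2+2|V(F)|$. All degrees of $F$ are even. Define $f$ by
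\[
2f=\deg_F+(k+1)(w-w').
\]
Then $f$ is a nonnegative integer vector, and its sum is $|E(F)|=2|E(G)|+(k+1)+N$, which is even.

\begin{claim}
\label{nofactor}
The graph $F$ has no spanning subgraph with degree vector $f$.
\end{claim}

Suppose that $R$ is such a subgraph. Colour a demand red if it is in $R$, and blue otherwise. Let $r$ and $s$ be the numbers of red and blue demands, and let $t^+$ and $t^-$ be the multisets of their ends. Put
\[
p=t^+-2rw,\qquad q=t^--2sw'.
\]
Exactly one half of each subdivided edge is in $R$. Orient each edge of $G$ towards the end whose half is in $R$. Let $n$ be the number of auxiliary edges in $R$ minus the number not in $R$. By the definition of $f$, the excess of this orientation is
\[
t^+-t^-+n(w+w')-(k+1)(w-w').
\]
Its entries sum to zero, so $n=s-r$. As $r+s=k+1$, the excess equals $p-q$. Thus $p-q$ is feasible in $G$.

We check that $p+q$ is feasible too. Its entries sum to zero, so by taking complements it is enough to consider sets $X$ avoiding $w'$. If $w\notin X$, then $(p+q)(X)=t(X)\le d(X)$, since the pair is good. If $w\in X$, then $p(X)\le0\le q(X)$, and so $|(p+q)(X)|\le|(p-q)(X)|\le d(X)$.

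Since $p+q\equiv t\equiv\deg_G\pmod 2$, Lemma~\ref{twoflows} gives edge-disjoint paths joining both ends of each red demand to $w$, and both ends of each blue demand to $w'$. These contain a linkage. This contradiction proves \ref{nofactor}.

\medskip
We encode a pair $S,T$ from Theorem~\ref{tutte} by the function $\pi$ on $V(F)$ that equals $-1$ on $S$, $1$ on $T$, and $0$ elsewhere. Counting edge by edge gives $2\gamma(\pi)=\Phi(\pi)-2o(\pi)$, where
\[
\Phi(\pi)=\sum_{uv\in E(F)}|\pi(u)+\pi(v)|\ -\ (k+1)\bigl(\pi(w)-\pi(w')\bigr).
\]
We call $|\pi(u)+\pi(v)|$ the \emph{cost} of the edge $uv$. By \ref{nofactor} there is a function $\pi$ with $\gamma(\pi)<0$, and we choose one with as few zeros as possible. Let $Q_1,\dots,Q_c$ be the components of the subgraph of $F$ induced by the zeros. Since $\gamma(\pi)\le-2$, we have $\Phi(\pi)\le 2c-4$.

\begin{claim}
\label{inside}
Each $Q_j$ contains a demand or an auxiliary edge.
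\end{claim}

Suppose not. Then every edge of $Q_j$ joins a vertex of $V$ to a subdivision vertex. Obtain $\pi_1$ from $\pi$ by giving the value $1$ to the vertices of $Q_j$ in $V$, and $-1$ to its other vertices. Define $\pi_2$ in the same way with the signs reversed. The edges of $Q_j$ have cost $0$ under all three functions. The cost of an edge leaving $Q_j$ is an affine function of the value at its end in $Q_j$. Hence $\Phi(\pi_1)+\Phi(\pi_2)=2\Phi(\pi)$, and by symmetry we may assume $\Phi(\pi_1)\le\Phi(\pi)$. As $o(\pi_1)\ge o(\pi)-1$, we get $\gamma(\pi_1)\le\gamma(\pi)+1<0$. This contradicts the choice of $\pi$ and proves \ref{inside}.

\medskip
By the choice of $N$, the auxiliary edges have cost $0$, that is, $\pi(w')=-\pi(w)$. So the total cost $\Lambda$ of all edges satisfies
\begin{equation}
\label{upper}
\Lambda\le(2k+2)\pi(w)+2c-4.
\end{equation}
Let $X=V\cap\pi^{-1}(1)$, $X'=V\cap\pi^{-1}(-1)$ and $C_j=V\cap V(Q_j)$. Each $C_j$ is nonempty by \ref{inside}, and no demand joins two different sets $C_j$. Let $i$ be the number of demands that are inside $X$ or inside $X'$. The two halves of an edge $uv$ of $G$ cost at least $|\pi(u)-\pi(v)|$ in total. They cost $2$ if $u$ and $v$ lie in different sets $C_j$, since the subdivision vertex is then not a zero. It follows that
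\begin{align}
\Lambda&\ge d(X)+d(X')+d_H(X\cup X')+2i,\label{lower1}\\
\Lambda&\ge \sum_{j=1}^c d^*(C_j)+2e(X,X')+2i.\label{lower2}
\end{align}

If $\pi(w)\le0$, then \eqref{upper} forces $c\ge2$, and \eqref{lower2} gives $c(k+1)\le 2c-4$, which is absurd. So $w\in X$, $w'\in X'$, and $\Lambda\le 2k-2+2c$.

If $c\le1$, then \eqref{lower1} gives $d(X)=d(X')=k$ and $d_H(X\cup X')=i=0$. So $X$ and $X'$ are opposite. As the instance is reduced, $X=\{w\}$ and $X'=\{w'\}$, contrary to the pair being good.

Therefore $c\ge2$, and \eqref{lower2} gives $c(k+1)\le\Lambda\le 2k-2+2c$, that is, $(c-2)(k-1)\le0$. So $c=2$ and equality holds throughout. Hence $C_1$ and $C_2$ are tight, and $e(X,X')=i=0$. No auxiliary edge lies in $Q_1$ or $Q_2$, so both $C_1$ and $C_2$ are critical by \ref{inside}. Thus $(X,X',C_1,C_2)$ is a barrier.
\end{proof}

We record two properties of barriers.

\begin{lemma}
\label{props}
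Let $(X,X',C,D)$ be a barrier in a reduced $k$-instance.
\begin{enumerate}[label=(\alph*)]
\item\label{single} Every tight set $Z\subseteq X\cup X'$ is a single vertex, with $t(Z)=d_H(Z)=1$ and $d(Z)=k$.
\item\label{closed} At least one of $d_H(C)$ and $d_H(D)$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Note first that every tight set $Y$ has $d_H(Y)\le1$, because $d(Y)\ge k$.

For part \ref{single}, if $Z$ met both $X$ and $X'$, then $e(X,X')=0$ would give $d(Z)\ge2k>k+1$. So $Z$ lies in one of them, and no demand is inside $Z$. Hence $t(Z)=d_H(Z)\le1$. Since every vertex is a terminal, the statement follows.

For part \ref{closed}, suppose that $d_H(C)=d_H(D)=1$, so that $d(C)=d(D)=k$. Then
\[
2k\le d(X)+d(X')=d(C\cup D)=2k-2e(C,D).
\]
So $d(X)=k$ and $e(C,D)=0$. Now $d(X\cup C)+d(X\cup D)=d(C)+d(D)=2k$, which forces $d(X\cup C)=k$. But then $2e(X,C)=d(X)+d(C)-d(X\cup C)=k$, whereas $k$ is odd.
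\end{proof}

\subsection{Proof of the main theorem}
\label{sub-proof}

Applying Observation~\ref{submod} to $G+H$ gives the following.

\begin{observation}
\label{uncross}
Let $Y$ and $Z$ be tight sets in a reduced $k$-instance.
\begin{itemize}
\item If neither contains the other, then $Y\setminus Z$ is tight.
\item If $Y\cap Z\ne\emptyset$ and $Y\cup Z\neq V$, then $Y\cap Z$ is tight, and no demand joins $Y\setminus Z$ to $Z\setminus Y$.
\end{itemize}
\end{observation}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose the theorem is false, and choose a counterexample with as few vertices as possible. It has at least two vertices. By Lemma~\ref{safesplit} every vertex is a terminal, and then Lemma~\ref{safecontract} shows that the instance is reduced. By Lemmas~\ref{partner} and~\ref{barrier}, we may fix for every vertex $w$ a good pair $(w,w')$ and a barrier for it. We refer to this as the barrier of $w$. In particular, critical sets exist. Let $S$ be a minimal one, and let $uv$ be a demand inside $S$.

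We first show that $S=\{u,v\}$. Take any $w\in S$, and let $(X,X',C,D)$ be its barrier. The sets $C$ and $D$ are critical and avoid $w$, so by minimality neither is contained in $S$. Applying Observation~\ref{uncross} twice, we find that $(S\setminus C)\setminus D$ is tight. By Lemma~\ref{props}\ref{single}, this set is $\{w\}$, and
\[
t(w)=1,\qquad d(w)=k.
\]
In particular $w'\notin S\cup C\cup D$. So each of $S\cap C$ and $S\cap D$ is either empty or tight, and by the minimality of $S$ neither has a demand inside. As no demand joins $C$ to $D$, the demand $uv$ has $w$ as an end. Since $w\in S$ was arbitrary, $S=\{u,v\}$. Moreover, $u\ne v$, both have degree $k$ in $G$, and $uv$ is the only demand at either of them. From $k+1=d^*(S)=2k-2e(u,v)$ we get
\[
e(u,v)=(k-1)/2.
\]

From now on, let $(X,X',C,D)$ be the barrier of $v$. By the previous paragraph $u\in C\cup D$, and we may assume $u\in C$. Then $uv$ is the only demand leaving $C$, and $d(C)=k$. By Lemma~\ref{props}\ref{closed} we have $d_H(D)=0$, and so $d(D)=k+1$. As the barrier belongs to a good pair, $t(C)\le d(C)=k$.

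In the same way, the barrier of $u$ provides a critical set $C'$ with $v\in C'$ and $u\notin C'$, such that $uv$ is the only demand leaving $C'$, and $t(C')\le d(C')=k$. Since $t(V)=2k+2$, we have $C\cup C'\ne V$. The demand $uv$ joins $C\setminus C'$ to $C'\setminus C$, so $C\cap C'=\emptyset$ by Observation~\ref{uncross}.

We will find a nonempty set $Z\subseteq X\cup X'$ with $d_H(Z)=0$ and $d(Z)\le k+1$. Such a set is tight, and so it contradicts Lemma~\ref{props}\ref{single}. There are two cases.
\begin{itemize}
\item Suppose $D\subseteq C'$. Let $Z=V\setminus(C\cup C')$, which is a nonempty subset of $X\cup X'$. No demand leaves $C\cup C'$, and $d(Z)=2k-2e(C,C')\le2k-2e(u,v)=k+1$.

\item Suppose $D\not\subseteq C'$. As $v\in C'\setminus D$, the set $C'\setminus D$ is tight. It is contained in $X\cup X'$, so it equals $\{v\}$ by Lemma~\ref{props}\ref{single}. Thus $Y=C'\setminus\{v\}$ is a subset of $D$. It is nonempty because some demand is inside $C'$. No demand leaves $Y$, so $d(Y)\ge k+1$. Now $k=d(C')=d(v)+d(Y)-2e(v,Y)$ gives $e(v,Y)\ge(k+1)/2$. Together with $e(u,v)=(k-1)/2$, this shows that all $k$ edges at $v$ go to $C\cup D$.

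Let $Z=(X\cup X')\setminus\{v\}$, which contains $X'$ and so is nonempty. The only demand leaving $X\cup X'$ is $uv$, and it is the only demand at $v$. So $d_H(Z)=0$. Finally, $d(Z)=d(C\cup D)-k\le d(C)+d(D)-k=k+1$.
\end{itemize}
This completes the proof.
\end{proof}

It remains to remove the normalization.

\begin{proof}[Proof of Theorem~\ref{mainintro}]
We may assume that there is a demand. By adding loops to $H$ at a terminal, we may further assume that there are exactly $k+1$ demands. If $k\ge3$, apply Theorem~\ref{main}. If $k=1$, route the first demand along any path, and delete the edges of this path. If the second demand is not a loop, then its ends are the only vertices of odd degree in the remaining graph, so they lie in the same component.
\end{proof}

\section{Instances with few odd vertices}
\label{few}

Parity can be repaired at the price of one demand for every two odd vertices.

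\begin{cor}
\label{tradeoff}
Let $k$ be odd, let $G$ be $k$-edge-connected, and let $(G,H)$ be an instance with $h$ demands and $2r$ odd vertices. If $h+r\le k+1$, then $(G,H)$ has a linkage.
\end{cor}

\begin{proof}
Add $r$ new demands that pair up the odd vertices, apply Theorem~\ref{mainintro}, and discard the paths serving the new demands.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corintro}]
For part (1), apply Corollary~\ref{tradeoff} with $h=k$ and $r\le1$. For part (2), apply it with edge-connectivity $k+1$, and with $h=k$ and $r\le2$.
\end{proof}

A graph of even order is \emph{path-pairable} \cite{CFGLS} if $(G,H)$ has a linkage for every perfect matching $H$ on its vertex set. When all degrees of $G$ are odd, each of these instances is Eulerian. So Theorem~\ref{mainintro} has the following consequence.

\begin{cor}
Let $k$ be odd. Every $k$-edge-connected graph with at most $2k+2$ vertices, all of odd degree, is path-pairable.
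\end{cor}

We close by indicating where the argument stops. With many odd vertices, a non-terminal vertex of degree $k$ cannot be split completely, and Lemma~\ref{twoflows} is false without its parity hypothesis. A proof of the full Conjecture~\ref{conj} along these lines would need a replacement for both of these steps.

\end{document}
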